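\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{announcethm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ru}{\mathrm{R}_u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
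\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}

\begin{document}
\title{Kac's divisibility conjecture for groups\\ with a triangular quasi-logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected algebraic group in characteristic $p$. Kac conjectured that a $\Lie(G)$-module whose $p$-character has a coadjoint orbit of dimension $2d$ has dimension divisible by $p^d$. This holds for standard reductive groups and when $p$ is large compared to $G$, but not for all groups. For every odd $p$, we prove it for the groups that carry a triangular quasi-logarithm, and we show that a module of dimension $p^d$ always exists. Our hypothesis places no bound on the dimension of $G$ or on the nilpotency class of its unipotent radical. In particular, we settle the conjecture for all parabolic subalgebras, seaweed subalgebras and centralizers in the Lie algebra of a simple group in odd, very good characteristic, including the exceptional types.
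\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a connected affine algebraic group over an algebraically closed field $k$ of characteristic $p>0$. Every simple module over $\fg=\Lie(G)$ is a module over exactly one of the reduced enveloping algebras
\[U_\chi(\fg)=U(\fg)/\bigl(x^p-x^{[p]}-\chi(x)^p : x\in\fg\bigr),\qquad \chi\in\fg^*,\]
and one expects the coadjoint orbit of $\chi$ to control its dimension. We are concerned with two forms of this expectation:
\begin{itemize}
\item[(D)] every finite-dimensional $U_\chi(\fg)$-module has dimension divisible by $p^{\frac12\dim G\chi}$;
\item[(S)] some $U_\chi(\fg)$-module has dimension exactly $p^{\frac12\dim G\chi}$.
\end{itemize}
Statement (D) goes back to Weisfeiler and Kac \cite{WK}. For reductive groups satisfying the standard hypotheses, (D) is a theorem of Premet \cite{Pre}, and (S) is a theorem of Premet and Topley \cite{PT}. Kac \cite{Kac} conjectured that the divisibility holds for the Lie algebra of any algebraic group.

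Several cases are known beyond reductive groups. For odd $p$, Premet and Skryabin \cite{PS} treat the forms $\chi$ that vanish on their stabilizer in $\fg$, with the codimension of this stabilizer in place of $\dim G\chi$. Chaffe and Topley \cite{CT} treat several families of $p$-characters of truncated current algebras, and all $p$-characters for truncated currents on $\mathfrak{sl}_2$. The recent preprint \cite{Sim} proves Kac's conjecture under dimension bounds in terms of $p$, among them $\dim G<p$. It also shows that the conjecture fails for a group of dimension three.

For which groups does the conjecture survive when $p$ is small? The first ones to consider are the non-reductive groups that occur inside reductive ones. To our knowledge, the question was open already for the parabolic subgroups and nilpotent centralizers of $E_8$ in characteristic $7$.

In this article we give a criterion that covers all such groups. A \emph{quasi-logarithm} is a conjugation-equivariant rational map $G\dashrightarrow\fg$ which sends $1$ to $0$ and has the identity as its differential there. It is \emph{triangular} if it is compatible with a filtration of the unipotent radical, in the sense of Definition \ref{deftri}. We prove:

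\begin{announcethm}[see Corollary \ref{cormain}]
Let $p$ be odd and let $G$ have a triangular quasi-logarithm. Then \textup{(D)} and \textup{(S)} hold for all $\chi\in\fg^*$.
\end{announcethm}

This is deduced from a description of the dimensions of all simple modules.

\begin{announcethm}[see Theorem \ref{thmmain}]
Under the same hypotheses, for every $\chi\in\fg^*$ there are a standard reductive group $L$, a form $\eta\in\fl^*$, and a bijection from the simple $U_\eta(\fl)$-modules to the simple $U_\chi(\fg)$-modules which multiplies dimensions by $p^{\frac12(\dim G\chi-\dim L\eta)}$.
\end{announcethm}

We then verify the hypothesis in examples.

\begin{announcethm}[see Theorem \ref{thmsub} and Proposition \ref{propcurrent}]
Let $L$ be a simply connected simple group and let $p$ be odd and very good for $L$. Then \textup{(D)} and \textup{(S)} hold, for all $p$-characters, for the identity components of
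\begin{enumerate}[label=(\roman*)]
\item the closed subgroups containing a maximal torus, in particular the parabolic and seaweed subgroups,
\item the unipotent radicals of parabolic subgroups,
\item the centralizers of arbitrary subsets of $L$ or of $\Lie(L)$,
\item all intersections of these subgroups.
\end{enumerate}
They also hold for the current groups of all these groups over any finite-dimensional commutative $k$-algebra.
\end{announcethm}

The proof follows the usual induction of the orbit method, which alternates induction from the stabilizer of a character of an ideal with the removal of a Weyl algebra (see \cite{Dix} in characteristic zero, and \cite{WK}, \cite[Chapter 5]{SF} in characteristic $p$). In small characteristic this induction meets two obstacles. The stabilizers need not be smooth, so that one leaves the class of algebraic Lie algebras. Moreover, the eigenvalues of an ideal on a module need not agree with $\chi$ on commutators, so that one loses track of the orbit. Our observation is that a single identity satisfied by a quasi-logarithm, Lemma \ref{lmakey}, removes both obstacles. Quasi-logarithms of reductive groups go back to Bardsley and Richardson \cite{BR}, and the name is taken from \cite{KV}. The theorems of Premet and Premet--Topley are used at the end of the induction and are not reproved here.

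Our criterion is a sufficient one. We do not classify the groups satisfying (D), and we do not treat $p=2$.

\section{Definitions and conventions}
From now on, $k$ is algebraically closed of characteristic $p>2$. Algebraic groups are smooth and affine, and subgroups carry their reduced structure unless we speak of subgroup schemes. Lie algebras and modules are finite-dimensional. We write $\Ru(G)$ for the unipotent radical of $G$.

\subsection{Reduced enveloping algebras}
Let $\fg$ be a restricted Lie algebra and $\chi\in\fg^*$. We denote by $\fg_\chi$ the radical of the alternating form $(x,y)\mapsto\chi([x,y])$ and put
\[d(\fg,\chi)=\tfrac12(\dim\fg-\dim\fg_\chi).\]
Forms induced by $\chi$ on subalgebras and quotients are again denoted by $\chi$.

\begin{dfn}
We say that $(\fg,\chi)$ \emph{reduces to} $(\fh,\eta)$ if $e=d(\fg,\chi)-d(\fh,\eta)$ is non-negative and there is a bijection from the isomorphism classes of simple $U_\eta(\fh)$-modules to those of simple $U_\chi(\fg)$-modules which multiplies dimensions by $p^e$.
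\end{dfn}

This relation is transitive. The following lemma allows us to discard certain ideals.

\begin{lma}\label{lmakill}
Let $\fc\subset\fg$ be a restricted ideal consisting of $p$-nilpotent elements, with $\chi(\fc)=0$. Then $U_\chi(\fg)$ and $U_\chi(\fg/\fc)$ have the same simple modules, and $d(\fg,\chi)=d(\fg/\fc,\chi)$.
\end{lma}
\begin{proof}
For $x\in\fc$ we have $x^{p^j}=x^{[p]^j}$ in $U_\chi(\fg)$, so $x$ is nilpotent. By Engel's theorem, the vectors killed by $\fc$ form a non-zero submodule of any non-zero module. Hence $\fc$ kills every simple module. The second claim holds because $\fc\subset\fg_\chi$.
\end{proof}

We will also use Jacobson's formula, in the following form: $(x+y)^{[p]}-x^{[p]}-y^{[p]}$ is a linear combination of Lie monomials of length $p$ in $x$ and $y$.

\subsection{Reductive groups}
\begin{dfn}
A reductive group is called \emph{standard} if it is a direct product of general linear groups and of simply connected simple groups for which $p$ is very good.
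\end{dfn}

For odd $p$, being very good means $p\nmid n$ in type $A_{n-1}$, $p\geq5$ in types $G_2,F_4,E_6,E_7$, and $p\geq7$ in type $E_8$. Standard groups satisfy the hypotheses (H1)--(H3) of \cite{Jan}. Their coadjoint orbits have dimension $2d(\fl,\eta)$, as we will see again in Example \ref{exstandard} and Corollary \ref{corsep}.

\begin{thm}[see \cite{Pre}, \cite{Jan}, \cite{PT}]\label{thmred}
Let $L$ be a standard reductive group and $\eta\in\fl^*$. Then every $U_\eta(\fl)$-module has dimension divisible by $p^{d(\fl,\eta)}$, and there is one of dimension $p^{d(\fl,\eta)}$.
\end{thm}

We need two more results on a connected reductive group $L$. The first is part of Herpel's characterization of pretty good primes.

\begin{thm}[see {\cite[Theorem 1.1]{Her}}]\label{thmherpel}
Let $(X,\Phi,Y,\Phi^\vee)$ be the root datum of $L$. If the scheme-theoretic centralizer of every closed subgroup scheme of $L$ is smooth, then $p$ is good for $L$, and $X/\mathbb Z\Phi$ and $Y/\mathbb Z\Phi^\vee$ have no $p$-torsion.
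\end{thm}

\begin{thm}[Borel--Tits, see {\cite[\S30.3]{Hum}}]\label{thmbt}
For every closed connected unipotent subgroup $V\subset L$ there is a parabolic subgroup $P$ with $V\subset\Ru(P)$ and $N_L(V)\subset P$.
\end{thm}

Recall that a parabolic subgroup $P$ is defined by a cocharacter $\gamma$: it consists of those $q\in L$ for which
\[q_0=\lim_{t\to0}\gamma(t)q\gamma(t)^{-1}\]
exists. The map $q\mapsto q_0$ is a homomorphism with kernel $\Ru(P)$. For an $L$-module $E$, we write $E_{\geq j}$ for the sum of the $\gamma$-weight spaces of weight at least $j$. Then $\Lie P=\fl_{\geq0}$ and $\Lie\Ru(P)=\fl_{\geq1}$.

\begin{lma}\label{lmalimit}
Let $F\colon L\dashrightarrow E$ be a conjugation-equivariant rational map that is regular at $1$. For all $q$ in a neighbourhood of $1$ in $P$, we have $F(q)\in E_{\geq0}$, and the component of weight zero of $F(q)$ is $F(q_0)$.
\end{lma}
\begin{proof}
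If $F$ is regular at $q$ and $q_0$, then $\gamma(t)F(q)=F(\gamma(t)q\gamma(t)^{-1})$ tends to $F(q_0)$ as $t\to0$.
\end{proof}

\section{Quasi-logarithms}
In this section $G$ is a connected algebraic group.

\subsection{The definition}
\begin{dfn}[cf.\ \cite{BR}, \cite{KV}]
A \emph{quasi-logarithm} of $G$ is a rational map $\varphi\colon G\dashrightarrow\fg$, regular at $1$, such that
\[\varphi(1)=0,\qquad d\varphi_1=\mathrm{id},\qquad \varphi(hgh^{-1})=\Ad(h)\varphi(g).\]
We let $\Omega$ be the open set on which $\varphi$ is regular and \'etale. It contains $1$ and is stable under conjugation. For $g\in\Omega$ we define $\Psi(g)\in\GL(\fg)$ by
\[\Psi(g)x=d\varphi_g(xg),\]
where $xg\in T_gG$ is the right translate of $x$.
\end{dfn}

\begin{ex}[see \cite{BR}]\label{exstandard}
Every standard group $L$ has a quasi-logarithm. Indeed, it has a representation $\rho\colon L\to\GL(E)$ whose trace form on $\fl$ is non-degenerate: take the natural representations of the classical factors and the adjoint representations of the exceptional ones. Let $\mathrm{pr}\colon\End(E)\to\fl$ be the orthogonal projection and put $\varphi(g)=\mathrm{pr}(\rho(g)-1)$.
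\end{ex}

We now fix a quasi-logarithm $\varphi$ of $G$.

\begin{lma}\label{lmakey}
For $g\in\Omega$ and $h\in G$ we have $\Psi(hgh^{-1})=\Ad(h)\Psi(g)\Ad(h)^{-1}$ and
\begin{equation}\label{eqkey}
\ad\varphi(g)=\Psi(g)\,(\Ad(g)-1)=(\Ad(g)-1)\,\Psi(g).
\end{equation}
\end{lma}
\begin{proof}
Differentiating $\varphi(hgh^{-1})=\Ad(h)\varphi(g)$ with respect to $g$ gives the first formula. With $h=g$, it shows that $\Psi(g)$ commutes with $\Ad(g)$. Differentiating instead with respect to $h$ at $1$, in the direction $x$, gives $\Psi(g)(x-\Ad(g)x)=[x,\varphi(g)]$.
\end{proof}

\begin{dfn}
A subspace $\fb\subset\fg$ is \emph{admissible} if it is stable under $\Ad(G)$ and under $\Psi(g)$ for all $g\in\Omega$.
\end{dfn}

An admissible subspace is an ideal. By density, it suffices to check stability under $\Psi(g)$ for $g$ near $1$. Since $\Psi(g)\fb=\fb$, equation \eqref{eqkey} gives
\begin{equation}\label{eqimage}
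[\varphi(g),\fb]=(\Ad(g)-1)\fb\qquad\text{for all } g\in\Omega.
\end{equation}

\begin{lma}\label{lmacomm}
If $\fb$ is admissible, then $[\fg,\fb]=\sum_{g\in G}(\Ad(g)-1)\fb$.
\end{lma}
\begin{proof}
Sum \eqref{eqimage} over $g\in\Omega$, and use that $\Omega$ is dense in $G$ and $\varphi(\Omega)$ is dense in $\fg$.
\end{proof}

\subsection{Logarithmic subgroups}
\begin{dfn}
A closed connected subgroup $H\subset G$ is \emph{logarithmic} if $\varphi(H\cap\Omega)\subset\fh$.
\end{dfn}

In this case $\varphi$ restricts to a quasi-logarithm of $H$. For $h\in H\cap\Omega$, the operator $\Psi(h)$ preserves $\fh$ and restricts to the corresponding operator for $H$.

\begin{lma}\label{lmarecog}
Let $H\subset G$ be a closed subgroup and $\fs\subset\fg$ a subspace. The sets $H$ and $\varphi^{-1}(\fs)$ agree in a neighbourhood of $1$ if and only if $H^\circ$ is logarithmic with Lie algebra $\fs$.
\end{lma}
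\begin{proof}
As $\varphi$ is \'etale on $\Omega$, the subscheme $\varphi^{-1}(\fs)\subset\Omega$ is smooth of dimension $\dim\fs$, with tangent space $\fs$ at $1$. If it agrees with $H$ near $1$, then $\fh=\fs$, and $\varphi(H^\circ\cap\Omega)\subset\fs$ by density. Conversely, if $H^\circ$ is logarithmic with Lie algebra $\fs$, then $H^\circ\cap\Omega$ is closed in $\varphi^{-1}(\fs)$ and has the same dimension. It is therefore the component through $1$.
\end{proof}

\begin{prop}\label{proplog}
The identity components of the following subgroups are logarithmic.
\begin{enumerate}[label=(\roman*)]
\item An intersection of logarithmic subgroups. Its Lie algebra is the intersection of their Lie algebras.
\item The stabilizer of a form $\nu\in\fb^*$, where $\fb$ is admissible. Its Lie algebra is $\{x\in\fg:\nu([x,\fb])=0\}$.
\item The centralizer of a subset of $\fg$ or of $G$.
\item If $G$ is reductive, a parabolic subgroup and its unipotent radical.
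\end{enumerate}
\end{prop}
\begin{proof}
For (i) we may assume that the intersection is finite, and apply Lemma \ref{lmarecog}. For (ii), equation \eqref{eqimage} shows that $g\in\Omega$ fixes $\nu$ if and only if $\nu([\varphi(g),\fb])=0$. Lemma \ref{lmarecog} applies again.

In (iii), it suffices by (i) to consider a single element. By \eqref{eqkey}, an element $g\in\Omega$ centralizes $x\in\fg$ if and only if $[\varphi(g),x]=0$. Now let $h\in G$, and let $\fs$ be the fixed space of $\Ad(h)$. By equivariance, $C_G(h)\cap\Omega\subset\varphi^{-1}(\fs)$. Let $Z$ be the component of $\varphi^{-1}(\fs)$ through $1$. The inclusion $Z\to\Omega$ and its conjugate by $h$ agree at $1$ and have the same composite with the separated \'etale map $\varphi$. Hence they are equal, and $Z\subset C_G(h)$. In both cases we conclude by Lemma \ref{lmarecog}.

Finally, (iv) follows from Lemma \ref{lmalimit} with $F=\varphi$.
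\end{proof}

Taking $\fb=\fg$ in (ii), we see that the coadjoint orbits are separable:

\begin{cor}\label{corsep}
For all $\chi\in\fg^*$ we have $\dim G\chi=2d(\fg,\chi)$. \qed
\end{cor}

\subsection{Triangular quasi-logarithms}
Put $U=\Ru(G)$ and $L=G/U$, and let $\pi\colon G\to L$ be the quotient map.

\begin{dfn}\label{deftri}
The quasi-logarithm $\varphi$ is \emph{triangular} if the following two conditions hold.
\begin{enumerate}[label=(T\arabic*)]
\item There is a quasi-logarithm $\bar\varphi$ of $L$ with $d\pi\circ\varphi=\bar\varphi\circ\pi$.
\item There is a chain of admissible subspaces
\[0=\fu_0\subset\fu_1\subset\dots\subset\fu_m=\fu\]
such that, on each quotient $V=\fu_i/\fu_{i-1}$, the operators $\Ad(g)$ and $\Psi(g)$ depend only on $\pi(g)$. That is, $U$ acts trivially on $V$, and $\Psi$ induces $\Psi_V\circ\pi$ for a rational map $\Psi_V\colon L\dashrightarrow\End(V)$ that is regular at $1$.
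\end{enumerate}
\end{dfn}

Every quasi-logarithm of a reductive group is triangular. The next result supplies our examples and also keeps the induction going.

\begin{prop}\label{propinherit}
If $\varphi$ is triangular, then so is its restriction to any logarithmic subgroup $H$.
\end{prop}
\begin{proof}
By Theorem \ref{thmbt}, there is a parabolic subgroup $P\subset L$, defined by a cocharacter $\gamma$, such that
\[\pi(H)\subset P\qquad\text{and}\qquad\pi(\Ru(H))\subset\Ru(P).\]
The connected unipotent group $N=\pi^{-1}(\Ru(P))$ has Lie algebra $\fn=d\pi^{-1}(\fl_{\geq1})$. It is logarithmic by (T1) and Proposition \ref{proplog}(iv). Since $H$ normalizes $N$ and $\Ru(H)\subset N$, we have $\Ru(H)=(H\cap N)^\circ$. Proposition \ref{proplog}(i) now gives
\begin{equation}\label{eqrad}
\Lie\Ru(H)=\fh\cap\fn.
\end{equation}

Consider the homomorphism $\rho\colon H\to L$, $\rho(h)=\pi(h)_0$. Its differential sends $x$ to the component of weight zero of $d\pi(x)$, and so has kernel $\fh\cap\fn$. By \eqref{eqrad}, $\rho$ induces a homomorphism $\bar\rho\colon H/\Ru(H)\to L$ with injective differential. By (T1) and Lemma \ref{lmalimit},
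\[d\rho(\varphi(h))=\bar\varphi(\rho(h))\]
for $h\in H$ near $1$. Hence $\bar\varphi\circ\bar\rho$ takes values in the image of $d\bar\rho$, and $(d\bar\rho)^{-1}\circ\bar\varphi\circ\bar\rho$ is a quasi-logarithm of $H/\Ru(H)$. This proves (T1) for $H$.

For (T2), extend the given chain by $\fu_{m+1}=\fg$. Differentiating (T1), we see that the new quotient $\fl$ also has the property required in (T2). Each quotient $V$ of the extended chain is an $L$-module, and $\Psi_V$ is equivariant by Lemma \ref{lmakey}. Apply Lemma \ref{lmalimit} with $E=\End(V)$. For $h\in H$ near $1$, it shows that $\Psi(h)$ preserves the subspaces $V_{\geq j}$ and acts on $V_{\geq j}/V_{\geq j+1}$ as $\Psi_V(\rho(h))$. Likewise, $\Ad(h)$ preserves these subspaces and acts on their quotients through $\rho(h)$.

Refine the chain by the preimages of all the $V_{\geq j}$. One term of the refined chain is $\fn$. Intersecting the terms contained in $\fn$ with $\fh$, we obtain a chain in $\Lie\Ru(H)$ which is admissible for $H$. Its quotients embed in the spaces $V_{\geq j}/V_{\geq j+1}$, so $\Ad(h)$ and $\Psi(h)$ act on them through $H/\Ru(H)$.
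\end{proof}

We next describe the $p$-map along the chain.

\begin{lma}\label{lmapmap}
Let $\varphi$ be triangular. For $1\leq i\leq m$ we have
\begin{enumerate}[label=(\roman*)]
\item $[\fu,\fu_i]\subset\fu_{i-1}$, and $y^{[p]}\in\fu_{i-1}$ for all $y\in\fu_i$;
\item $w^{[p]}\in[\fg,\fu_{i-1}]$ for all $w\in[\fg,\fu_i]$.
\end{enumerate}
In particular, $[\fg,\fu]$ is a restricted ideal of $\fg$.
\end{lma}
\begin{proof}
(i) The first claim holds because $U$ acts trivially on $\fu_i/\fu_{i-1}$. Let $X_y$ be the right-invariant vector field on $U$ with value $y$ at $1$, and let $\ell\in\fg^*$ vanish on $\fu_{i-1}$. For $g\in U\cap\Omega$, the operator $\Psi(g)$ acts on $\fu_i/\fu_{i-1}$ as $\Psi(1)=\mathrm{id}$. Thus
\[X_y(\ell\circ\varphi)(g)=\ell(\Psi(g)y)=\ell(y)\]
is constant, and $X_y^p(\ell\circ\varphi)=0$. Since $X_y^p=X_{y^{[p]}}$, evaluation at $1$ gives $\ell(y^{[p]})=0$.

(ii) Put $\fc=[\fg,\fu_{i-1}]$. By (i), Lie monomials of length at least three in elements of $\fu_i$ lie in $\fc$. As $p\geq3$, Jacobson's formula shows that the $p$-map induces a $p$-semilinear map $\fu_i\to\fu_{i-1}/\fc$. By Lemma \ref{lmacomm}, we may therefore assume that $w=\Ad(g)y-y$ with $y\in\fu_i$. Then
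\[w^{[p]}\equiv(\Ad(g)-1)\,y^{[p]}\pmod{\fc},\]
and the right-hand side lies in $\fc$ by Lemma \ref{lmacomm} applied to $\fu_{i-1}$.
\end{proof}

\section{Reduction to reductive groups}

\subsection{Passing to a stabilizer}
The inductive step is a statement about restricted Lie algebras. The two constructions in its proof are classical. The last hypothesis ensures that both are governed by $\chi$ itself.

\begin{prop}\label{propstep}
Let $\fg$ be a restricted Lie algebra and $\chi\in\fg^*$. Let $\fa\subset\fb$ be ideals consisting of $p$-nilpotent elements, such that
\begin{enumerate}[label=(\alph*)]
\item $[\fb,\fb]\subset\fa$, and $y^{[p]}\in\fa$ for all $y\in\fb$;
\item $\chi([\fg,\fa])=0$;
\item $w^{[p]}\in[\fg,\fa]$ for all $w\in[\fg,\fb]$.
\end{enumerate}
Then $(\fg,\chi)$ reduces to $(\fh,\chi)$, where $\fh=\{x\in\fg:\chi([x,\fb])=0\}$.
\end{prop}
\begin{proof}
The subalgebra $\fh$ is restricted, being the stabilizer of a vector in the restricted module $\fb^*$. By (b) and (c), $[\fg,\fa]$ is a restricted ideal of $\fg$ and of $\fh$ to which Lemma \ref{lmakill} applies. We may thus assume that $\fa$ is central. Then the $p$-map is $p$-semilinear on $\fb$ and vanishes on $[\fg,\fb]$.

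\emph{Step 1: the eigenvalues of $\fb$.} Define a linear form on $\fb$ by the finite sum
\[\beta(y)=\sum_{j\geq0}\chi\bigl(y^{[p]^j}\bigr)^{1/p^j},\]
and put $y'=y-\beta(y)\in U_\chi(\fg)$. We have $\beta(y)^p=\chi(y)^p+\beta(y^{[p]})$, and hence
\begin{equation}\label{eqnil}
(y')^p=(y^{[p]})'.
\end{equation}
In particular, each $y'$ is nilpotent. Since the $p$-map vanishes on $[\fg,\fb]$,
\begin{equation}\label{eqbeta}
\beta=\chi\quad\text{on }[\fg,\fb].
\end{equation}

Write $\perp$ for orthogonality with respect to $\chi([\,\cdot\,,\cdot\,])$, so that $\fh=\fb^\perp$. Put
\[\fr=\fb\cap\fh,\qquad\fq=\fr^\perp.\]
As $[\fb,\fb]$ is central, the Jacobi identity shows that the form on $\fb$ is $\fg$-invariant. Its radical $\fr$ is therefore an ideal of $\fg$. It contains $\fa$, so it is restricted. The space $\fq$ is a restricted subalgebra, for the same reason as $\fh$. If $x\in\fq$, then $\chi([x,\cdot\,])$ is a linear form on the symplectic space $\fb/\fr$, and so is represented by an element of $\fb$. Thus $\fq=\fh+\fb$.

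Put $s=\dim\fg/\fq$ and $2t=\dim\fb/\fr$. The radical of the form on $\fq$ is $\fq^\perp=\fr+\fg_\chi$, which has dimension $\dim\fg_\chi+s$. Moreover, $\fq/\fr$ is the orthogonal direct sum of $\fh/\fr$ and $\fb/\fr$. Hence
\begin{equation}\label{eqranks}
d(\fg,\chi)=s+d(\fq,\chi)=s+t+d(\fh,\chi).
\end{equation}

For $x\in\fq$ and $y\in\fr$, equation \eqref{eqbeta} gives $[x,y']=[x,y]'$. So the elements $y'$ with $y\in\fr$ form a Lie algebra of nilpotent elements, normalized by $\fq$. By Engel's theorem they kill every simple $U_\chi(\fq)$-module and every simple $U_\chi(\fh)$-module. In other words, $\fr$ acts on these modules by the scalars $\beta$.

\emph{Step 2: from $\fq$ to $\fg$.} Choose a basis $x_1,\dots,x_s$ of a complement of $\fq$ in $\fg$, and $y_1,\dots,y_s\in\fr$ with $\chi([y_i,x_j])=\delta_{ij}$. Let $N$ be a simple $U_\chi(\fq)$-module, and put
\[M=U_\chi(\fg)\otimes_{U_\chi(\fq)}N=\bigoplus_{0\leq n_j<p}x^n\otimes N,\qquad x^n=x_1^{n_1}\cdots x_s^{n_s}.\]
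Filter $M$ by the degree $|n|=\sum n_j$. When we move $y_i$ to the right past $x^n$, all the iterated brackets that appear lie in $\fr$ and act on $N$ by $\beta$. Using \eqref{eqbeta}, we get
\[y_i'\,(x^n\otimes v)\equiv n_i\,x^{n-e_i}\otimes v\]
modulo terms of degree at most $|n|-2$, where $e_i$ is the $i$-th unit vector. All exponents are less than $p$. So for each vector of positive degree, some $y_i'$ lowers its degree by exactly one.

It follows that every non-zero submodule of $M$ meets $1\otimes N$, and so $M$ is simple. It also follows that $1\otimes N$ is the common kernel of the $y'$ with $y\in\fr$, and so $M$ determines $N$. Finally, any simple $U_\chi(\fg)$-module contains a simple $U_\chi(\fq)$-module and is a quotient of the module induced from it. Thus induction is a bijection on simple modules. It multiplies dimensions by $p^s$.

\emph{Step 3: from $\fh$ to $\fq$.} Let $B$ and $C$ be the quotients of $U_\chi(\fq)$ and $U_\chi(\fh)$ by the left ideals generated by the $y'$ with $y\in\fr$. By Step 1 these ideals are two-sided, and passing to the quotients does not change the simple modules. Since $\beta$ defines a one-dimensional $U_\chi(\fr)$-module, the PBW theorem gives
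\begin{equation}\label{eqdims}
\dim B=p^{\dim\fq/\fr}=p^{2t}\dim C.
\end{equation}

Let $E=\fb/\fr$, with its symplectic form $\omega$. Let $W\cong\Mat_{p^t}(k)$ be the reduced Weyl algebra, generated by $E$ with the relations $[e,f]=\omega(e,f)$ and $e^p=0$. By (a), \eqref{eqnil} and \eqref{eqbeta}, the assignment $y+\fr\mapsto y'$ defines a homomorphism $W\to B$.

The adjoint action gives a restricted homomorphism $\sigma\colon\fh\to\mathfrak{sp}(E)$, which vanishes on $\fr$. As $p$ is odd, the symmetric quadratic elements of $W$ give a Lie homomorphism $\mu\colon\mathfrak{sp}(E)\to W$ with $[\mu(X),e]=Xe$. We claim that
\begin{equation}\label{eqweil}
\mu(X)^p=\mu(X^p).
\end{equation}
The difference of the two sides is $p$-semilinear in $X$. The space $\mathfrak{sp}(E)$ is spanned by the operators $X_e=2\omega(e,\cdot\,)e$, for which $\mu(X_e)=e^2$ and $X_e^2=0$. Both sides vanish on these operators, which proves the claim.

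For $x\in\fh$ put $\theta(x)=x-\mu(\sigma(x))\in B$. By \eqref{eqbeta} we have $[x,y']=[x,y]'$ for all $y\in\fb$. Hence $\theta(x)$ commutes with the image of $W$. It follows that $\theta$ is a Lie homomorphism and, by \eqref{eqweil}, that
\[\theta(x)^p=x^p-\mu(\sigma(x))^p=\theta(x^{[p]})+\chi(x)^p.\]
Also $\theta(y)=\beta(y)$ for $y\in\fr$. We obtain a homomorphism $W\otimes C\to B$. It is surjective because $\fq=\fh+\fb$, and so it is an isomorphism by \eqref{eqdims}. Thus $B\cong\Mat_{p^t}(C)$.

Together, Steps 2 and 3 give a bijection on simple modules that multiplies dimensions by $p^{s+t}$. By \eqref{eqranks}, this is the assertion.
\end{proof}

\subsection{The end of the induction}
\begin{prop}\label{propend}
Let $G$ be a connected group with a triangular quasi-logarithm, and put $U=\Ru(G)$ and $L=G/U$. If $\chi([\fg,\fu])=0$, then $(\fg,\chi)$ reduces to $(\fl,\eta)$ for some $\eta\in\fl^*$.
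\end{prop}
\begin{proof}
By Lemmas \ref{lmapmap} and \ref{lmakill}, we may replace $\fg$ by $\tilde\fg=\fg/[\fg,\fu]$. This is a central extension of $\fl$ by the restricted ideal $\fz=\fu/[\fg,\fu]$. By Lemma \ref{lmacomm}, $G$ acts trivially on $\fz$. We show that the extension splits.

Let $T$ be a maximal torus of $G$. It maps isomorphically onto a maximal torus of $L$. The zero weight space of $T$ on $\tilde\fg$ is $\ft\oplus\fz$. The other weights are the roots of $L$, each with multiplicity one. Hence
\[\fl'=\ft\oplus\bigoplus_\alpha\tilde\fg_\alpha\]
is a vector space complement of $\fz$. To see that it is a subalgebra, we only need to check that $[\tilde\fg_\alpha,\tilde\fg_{-\alpha}]\subset\ft$.

Let $n\in N_G(T)$ induce the reflection in $\alpha$. As $p$ is odd, the space $[\tilde\fg_\alpha,\tilde\fg_{-\alpha}]$ maps isomorphically onto the line in $\fl$ spanned by the coroot. Therefore $n$ acts on it by $-1$. On the other hand, $n$ preserves $\ft$ and fixes $\fz$ pointwise. So the $(-1)$-eigenspace of $n$ on $\ft\oplus\fz$ lies in $\ft$, as required.

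The subalgebra $\fl'$ is restricted. Indeed, $\ft$ is restricted, and the $p$-th power of an element of $\tilde\fg_\alpha$ vanishes because $p\alpha$ is not a weight. Thus $\tilde\fg\cong\fl\oplus\fz$ as restricted Lie algebras. With $\eta=\chi|_{\fl'}$ we get
\[U_\chi(\tilde\fg)\cong U_\eta(\fl)\otimes U_\chi(\fz),\qquad d(\tilde\fg,\chi)=d(\fl,\eta).\]
Since $\fz$ is abelian and $p$-nilpotent, $U_\chi(\fz)$ is commutative and local. The result follows.
\end{proof}

The reductive groups that arise in this way need not be standard, but their Lie algebras are those of standard groups (cf.\ \cite[\S5]{Her}).

\begin{lma}\label{lmastandard}
If a connected reductive group $L$ has a quasi-logarithm, then $\fl$ is isomorphic, as a restricted Lie algebra, to the Lie algebra of a standard group.
\end{lma}
\begin{proof}
The quasi-logarithm identifies the formal neighbourhoods of $1\in L$ and $0\in\fl$ equivariantly. For a closed subgroup scheme $S$, it therefore identifies the formal neighbourhood of $1$ in the centralizer of $S$ with that of $0$ in the linear subspace $\fl^S$. So all centralizers are smooth. By Theorem \ref{thmherpel}, $p$ is good, the simple coroots are linearly independent in $\ft=Y\otimes k$, and the simple roots are linearly independent in $\ft^*$.

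Let $\prod L_i$ be the simply connected cover of the derived group, with simple factors $L_i$. By the independence of the coroots, $\bigoplus\fl_i$ embeds in $\fl$, and $\fl=\ft+\bigoplus\fl_i$. If $p$ is very good for $L_i$, put $\fs_i=\fl_i$. Otherwise $L_i=\mathrm{SL}_n$ with $p\mid n$. In this case choose $\tau_i\in Y\otimes\mathbb F_p$ on which the first simple root of $L_i$ takes the value $1$ and all other simple roots of $L$ vanish. Put $\fs_i=\fl_i+k\tau_i$.

The element $\tau_i$ is toral and acts on $\fl_i$ as the matrix unit $E_{11}$. This derivation is not inner, since $E_{11}$ has trace $1$ while scalar matrices have trace $0$. Hence $\fs_i\cong\mathfrak{gl}_n$, the $\fs_i$ commute with each other, and their sum $\fs$ is direct.

The simple roots remain independent on $\ft\cap\fs$. Hence $\fl=\fs+\ft_0$, where the central subalgebra $\ft_0\subset\ft$ is the common kernel of the roots. Both $\ft_0$ and $\ft_0\cap\fs$ are defined over $\mathbb F_p$. So $\fs$ has a central complement spanned by toral elements, and this complement is a sum of copies of $\mathfrak{gl}_1$.
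\end{proof}

\subsection{The main theorem}
\begin{thm}\label{thmmain}
Let $G$ be a connected group with a triangular quasi-logarithm and let $\chi\in\fg^*$. Then $(\fg,\chi)$ reduces to $(\fl,\eta)$ for some standard reductive group $L$ and some $\eta\in\fl^*$.
\end{thm}
\begin{proof}
We use induction on $\dim G$. Let $\fu_0\subset\dots\subset\fu_m$ be a chain as in (T2), and let $i$ be maximal with $\chi([\fg,\fu_i])=0$. If $i=m$, the claim follows from Proposition \ref{propend}, (T1) and Lemma \ref{lmastandard}.

If $i<m$, then $\fa=\fu_i$ and $\fb=\fu_{i+1}$ satisfy the hypotheses of Proposition \ref{propstep}, by Lemma \ref{lmapmap}. So $(\fg,\chi)$ reduces to $(\fh,\chi)$, where $\fh=\{x:\chi([x,\fb])=0\}$. By the choice of $i$ we have $\fh\neq\fg$. By Proposition \ref{proplog}(ii), $\fh$ is the Lie algebra of a logarithmic subgroup $H$. By Proposition \ref{propinherit}, $H$ has a triangular quasi-logarithm. We conclude by applying the induction hypothesis to $H$.
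\end{proof}

\begin{cor}\label{cormain}
Let $G$ be a connected group with a triangular quasi-logarithm, let $\chi\in\fg^*$ and put $d=\frac12\dim G\chi$. Then every $U_\chi(\fg)$-module has dimension divisible by $p^d$, and there is one of dimension $p^d$. In particular, the image of
\[\dim\colon K_0(U_\chi(\fg)\text{-}\mathrm{mod})\to\mathbb Z\]
is $p^d\mathbb Z$.
\end{cor}
\begin{proof}
We have $d=d(\fg,\chi)$ by Corollary \ref{corsep}. It suffices to consider simple modules. For these, both assertions follow from Theorems \ref{thmmain} and \ref{thmred}; note that the module of dimension $p^{d(\fl,\eta)}$ in Theorem \ref{thmred} is necessarily simple.
\end{proof}

\begin{rem}
Some hypothesis on $G$ is needed (cf.\ the counterexample in \cite{Sim}). Let $\mathbb G_m$ act on the Witt vectors of length two through Teichm\"uller representatives, and let $G$ be the semidirect product. Then $\fg$ has a basis $h,e,z$ with $z$ central, $[h,e]=e$ and $e^{[p]}=z$. The one-dimensional module on which $h$ and $e$ act by $0$ and $z$ acts by $1$ has a $p$-character with $\chi(e)\neq0$, so that $d(\fg,\chi)=1$. Here $[\fg,\fu]=ke$ is not restricted, which is the behaviour excluded by Lemma \ref{lmapmap}.

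We do not know whether triangularity can be dropped from Corollary \ref{cormain}, or whether the separability of all coadjoint orbits is already enough.
\end{rem}

\section{Examples}

\subsection{Subgroups of reductive groups}
Let $L$ be a standard reductive group, with the quasi-logarithm $\varphi$ of Example \ref{exstandard}.

\begin{lma}\label{lmatorus}
Every closed connected subgroup $H\subset L$ that contains a maximal torus $T$ is logarithmic.
\end{lma}
\begin{proof}
We have $\fh=\ft\oplus\bigoplus_{\alpha\in\Sigma}\fl_\alpha$ for a set of roots $\Sigma$. Since $p$ is odd, and $p\neq3$ if $G_2$ occurs, we have $[\fl_\alpha,\fl_{\alpha'}]=\fl_{\alpha+\alpha'}$ whenever $\alpha+\alpha'$ is a root. So $\Sigma$ is closed.

It follows that $\Sigma$ contains every root $\delta$ of the form $\alpha_1+\dots+\alpha_r$ with $\alpha_j\in\Sigma$. Indeed, $(\delta,\alpha_j)>0$ for some $j$, so $\delta-\alpha_j$ is a root or zero, and we conclude by induction on $r$.

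Now let $\delta$ be any root. The $\fl_\delta$-component of $\varphi|_H$ is a function of weight $-\delta$ for the conjugation action of $T$. If it is non-zero, then its leading term at $1$ is a non-zero element of weight $-\delta$ in the symmetric algebra of $\fh^*$. Then $\delta$ is a sum of elements of $\Sigma$, and so lies in $\Sigma$. Hence $\varphi(H)\subset\fh$.
\end{proof}

\begin{thm}\label{thmsub}
Let $G$ be the identity component of an intersection of subgroups of $L$, each of which is
\begin{enumerate}[label=(\roman*)]
\item a closed subgroup containing a maximal torus, or
\item the unipotent radical of a parabolic subgroup, or
\item the centralizer of a subset of $L$ or of $\fl$.
\end{enumerate}
Then $G$ has a triangular quasi-logarithm, and \textup{(D)} and \textup{(S)} hold for all $\chi\in\fg^*$. The Lie algebra of $G$ is the intersection of the Lie algebras of the given subgroups.
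\end{thm}
\begin{proof}
By Lemma \ref{lmatorus} and Proposition \ref{proplog}, $G$ is logarithmic and has the stated Lie algebra. Apply Proposition \ref{propinherit} and Corollary \ref{cormain}.
\end{proof}

\subsection{Current algebras}
Let $R$ be a finite-dimensional commutative $k$-algebra. The \emph{current group} $G_R$ of a connected group $G$ is the Weil restriction to $k$ of $G\times_kR$. It is smooth and connected, its group of $k$-points is $G(R)$, and its Lie algebra is $\fg\otimes R$.

\begin{prop}\label{propcurrent}
If $G$ has a triangular quasi-logarithm, then so does $G_R$. Hence \textup{(D)} and \textup{(S)} hold for all $p$-characters of $\fg\otimes R$.
\end{prop}
\begin{proof}
A product of triangular quasi-logarithms is triangular, so we may assume that $R$ is local, with maximal ideal $\fm$. Reduction modulo $\fm$ is a smooth surjection $G_R\to G$, $g\mapsto\bar g$, with connected unipotent kernel. Thus $G_R$ and $G$ have the same reductive quotient.

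Weil restriction of $\varphi\colon\Omega\to\fg$ gives a quasi-logarithm of $G_R$. It reduces to $\varphi$ modulo $\fm$, and so satisfies (T1). The associated operators $\Ad(g)$ and $\Psi(g)$ on $\fg\otimes R$ are $R$-linear. They act on $\fg\otimes\fm^j/\fm^{j+1}$ as $\Ad(\bar g)\otimes1$ and $\Psi(\bar g)\otimes1$. Extend the chain of (T2) for $G$ by $\fu_{m+1}=\fg$, as in the proof of Proposition \ref{propinherit}. The subspaces
\[\fu_i\otimes\fm^j+\fg\otimes\fm^{j+1}\]
then form a chain of admissible subspaces, and both operators act on its quotients through $\pi(\bar g)$. One of its terms is $\fu\otimes R+\fg\otimes\fm=\Lie\Ru(G_R)$. This proves (T2).
\end{proof}

\begin{thebibliography}{Hum75}
\bibitem[BR85]{BR} P. Bardsley and R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985), 295--317.
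\bibitem[CT23]{CT} M. Chaffe and L. Topley, \emph{Modular representations of truncated current Lie algebras}, arXiv:2311.08208.
\bibitem[Dix96]{Dix} J. Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.
\bibitem[Her13]{Her} S. Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3753--3774.
\bibitem[Hum75]{Hum} J. E. Humphreys, \emph{Linear algebraic groups}, Graduate Texts in Mathematics 21, Springer, 1975.
\bibitem[Jan98]{Jan} J. C. Jantzen, \emph{Representations of Lie algebras in prime characteristic}, in: Representation theories and algebraic geometry, Kluwer, 1998, 185--235.
\bibitem[Kac96]{Kac} V. G. Kac, review of \cite{Pre}, Mathematical Reviews, 1996.
\bibitem[KV06]{KV} D. Kazhdan and Y. Varshavsky, \emph{Endoscopic decomposition of certain depth zero representations}, in: Studies in Lie theory, Progr. Math. 243, Birkh\"auser, 2006, 223--301.
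\bibitem[Pre95]{Pre} A. Premet, \emph{Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. \textbf{121} (1995), 79--117.
\bibitem[PS99]{PS} A. Premet and S. Skryabin, \emph{Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew. Math. \textbf{507} (1999), 189--218.
\bibitem[PT21]{PT} A. Premet and L. Topley, \emph{Modular representations of Lie algebras of reductive groups and Humphreys' conjecture}, Adv. Math. \textbf{392} (2021); arXiv:2010.10800.
\bibitem[Sim26]{Sim} \emph{Simple modules of restricted Lie algebras}, preprint (2026), arXiv:2612.08351.
\bibitem[WK71]{WK} B. Weisfeiler and V. Kac, \emph{The irreducible representations of Lie $p$-algebras}, Funkcional. Anal. i Prilo\v zen. \textbf{5} (1971), 28--36.
\end{thebibliography}

\end{document}
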